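\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\po}{\phi^\circ}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Well-posedness of crystalline spiral growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystalline flows, spirals, Neumann problem, comparison principle, minimizing movements}

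\begin{document}

\begin{abstract}
We prove that the level set formulation of spiral growth by crystalline curvature is well posed. The Wulff shape is an arbitrary convex polygon and the driving force is any nonzero constant. The steps move, under the natural boundary condition, in a planar domain with any number of holes, which represent the dislocation cores. We establish a comparison principle and deduce existence and uniqueness for all continuous initial data, through collisions, as well as the convergence of the implicit variational scheme. The $C^2$ boundary is subject to one generic condition, which circles satisfy. Without dislocations, the result solves the Neumann problem for the forced planar crystalline flow in nonconvex domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with curves which move in a bounded planar domain $\Omega$ of class $C^2$ by the law
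\begin{equation}\label{law}
V=\phi(\nu)\,(f-\kappa_\phi).
\end{equation}
Here $V$ is the velocity in the direction of the normal $\nu$, and $f\neq0$ is a constant. The anisotropy $\phi$ is the support function of a convex polygon $W$, the \emph{Wulff shape}, which contains $0$ in its interior and need not be symmetric. The crystalline curvature $\kappa_\phi$ is formally the divergence of a field $z\in\pa\phi(\nu)$, see \cite{AG,Ta}.

In the theory of Burton, Cabrera and Frank \cite{BCF}, the curves are steps on a crystal face. They issue from screw dislocations $a_1,\dots,a_N$ of strengths $m_j\in\Z$, wind into spirals, and merge when they meet. In the level set formulation of \cite{Oh,OTG} one removes a small disc around each dislocation, so that $a_j\notin\overline\Omega$, and one introduces the multivalued function $\theta=\sum_jm_j\arg(x-a_j)$. The steps are the set $\{u-\theta\in2\pi\Z\}$, where
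\begin{equation}\label{pde}
\begin{cases}
\pa_tu=\phi(\nabla\theta-\nabla u)\,(f-\Div z),\quad z\in\pa\phi(\nabla\theta-\nabla u)&\text{in }\Omega,\\
z\cdot n=0&\text{on }\pa\Omega,
\end{cases}
\end{equation}
and $n$ is the outer normal of $\Omega$. The boundary condition is the natural one for the energy $\int_\Omega\phi(\nabla\theta-\nabla u)$. We allow $N=0$.

For smooth anisotropies, with a right angle condition at the boundary, the level set problem for spirals is well posed by the work of Ohtsuka \cite{Oh} and of Goto, Nakagawa and Ohtsuka \cite{GNO}; see also \cite{FIM} for one isotropic spiral with a point centre. Much less is known for polygonal $W$. Ishiwata and Ohtsuka \cite{IO1} solve a system of ODEs for one convex polygonal spiral with a pinned tip, an approach which does not allow merging, and in \cite{IO2} they compare it numerically with a regularized level set equation. Ohtsuka and Tsai \cite{OT} propose a variational algorithm for \eqref{pde} and show that its time steps are well defined. They also point out that the meaning of the equation is not immediately clear. We know of no existence or uniqueness theorem for it.

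Crystalline flows in the whole space are by now well understood. In the plane we refer to Almgren and Taylor \cite{AT} and to M.-H.~Giga and Y.~Giga \cite{GG}, and in higher dimension to \cite{GP,CMP,CMNP} and the survey \cite{GP2}. These theories make essential use of translations, which are lost at a curved boundary. For smooth anisotropies one compensates with test functions that depend on the distance to the boundary \cite{Ba}. Such corrections tilt the facets, and the crystalline curvature is discontinuous under tilting. The recent results on variational schemes with a contact angle concern the isotropic flow \cite{EG,EJ} or droplets on a hyperplane \cite{Kh}.

We make one assumption on the domain:
\begin{equation}\tag{H}\label{H}
\text{the curvature of $\pa\Omega$ is nonzero at every $p$ such that $v\cdot n(p)=0$ for some vertex $v$ of $W$.}
\end{equation}
It holds if $\pa\Omega$ is a union of circles. By Sard's theorem it holds for almost every rotation of any given domain. Solutions of \eqref{pde} are defined in Section~\ref{sec:weak}. Our main result is the following.

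\begin{theorem}\label{main}
Let $W$ be any convex polygon with $0$ in its interior, let $f\ne0$, and assume \eqref{H}.
\begin{itemize}
\item[(i)] If $u$ is a subsolution and $u'$ a supersolution of \eqref{pde} with $u(\cdot,0)\le u'(\cdot,0)$, then $u\le u'$.
\item[(ii)] For every $u_0\in C(\overline\Omega)$ there is a unique solution $u\in C(\overline\Omega\times[0,\infty))$ with $u(\cdot,0)=u_0$.
\item[(iii)] The scheme of \cite{ATW,LS}, applied to the superlevel sets of $u_0-\theta$, converges to $u$ as the time step tends to $0$, uniformly on bounded time intervals.
\end{itemize}
\end{theorem}

In particular the steps depend only on their initial position and orientation, and for all but countably many levels they form the unique flat flow, see Corollary~\ref{cor:sets}.

Let us describe the difficulty. In the whole plane the distance $\eta$ between two fronts, measured with the gauge of $W$, does not decrease \cite{CMP}. If two parallel facets of length $L$ end on the boundary of a hole, the boundary condition pushes them together with a speed of order $\eta/L$. For short facets this is usually outweighed by the difference of their curvatures. The compensation fails at the points singled out in \eqref{H}, where new facets are created, and a rotating spiral crosses these points at every turn. Thus no differential inequality $\eta'\ge-C\eta$ is available.

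We study instead the distance $D(t,s)$ between the two fronts taken at two \emph{different} times. Contacts at one given point form a product set in the $(t,s)$-plane. As there are only finitely many exceptional points, a first zero of $D$ must then have a supporting line parallel to an axis. This lets us compare the fronts at an instant when both are almost at rest. Since $f\neq0$, fronts at rest are very rigid, and the harmful short facets can be excluded with an explicit calibration and some plane topology.

We add two comments on the scope of the theorem. First, the assumption $f\neq0$ is essential to our proof, and we treat neither space dependent forces, nor mobilities other than $\phi$, nor the right angle condition of \cite{Oh,IO2}. Second, (iii) concerns the scheme built on the signed distance, as in \cite{ATW,Ch}, which makes sense for spirals on a covering surface. The algorithm of \cite{OT} avoids the distance function, and we do not prove its convergence.

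\bigskip

Section~\ref{sec:weak} introduces weak flows. In Section~\ref{sec:contact} we estimate the speed at which two flows approach each other, and in Section~\ref{sec:critical} we study them near the exceptional points. The comparison principle is proved in Section~\ref{sec:comparison} and the convergence of the scheme in Section~\ref{sec:scheme}. The Appendix contains the calibration.

\section{Weak crystalline flows with a boundary}\label{sec:weak}

\subsection{Notation and definitions}
As in \cite{Oh} we work on the covering of $\overline\Omega\subset\mathbb C$ given by
\[
M:=\Big\{(x,\vartheta)\in\overline\Omega\times\R:\ e^{i\vartheta}=\prod_j\Big(\frac{x-a_j}{|x-a_j|}\Big)^{m_j}\Big\},
\]
on which $\theta(x,\vartheta):=\vartheta$ is a proper single-valued function. We call $\pa M$ the \emph{wall}. Open sets and boundaries are relative to $M$. Locally we identify $M$ with $\overline\Omega$, so that segments and differences of nearby points make sense. For small $r$, $B_r(x)$ is the open ball in the sheet of $x$. For $E\subset M\times[0,\infty)$ we write $E(t)$ for the time slices, and $E[t_1,t_2]:=\bigcup_{t_1\le t\le t_2}E(t)$.

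The \emph{form} of an edge of $W$ is the linear function $\lambda$ which equals $1$ on it. Thus $\phi(\nabla\lambda)=1$, and $\pa\phi(\nabla\lambda)$ is the edge. The gauge $\po$ of $W$ is the maximum of these forms. The letters $c,C$ denote positive constants which may change from line to line.

We use three classical topological facts. A component of a compact set has arbitrarily small neighbourhoods whose boundary misses the set. A Hausdorff limit of continua is a continuum. Two continua in a closed disc which join interlaced pairs of boundary points must meet.

\begin{definition}\label{def:sub}
Let $E\subset M\times[0,\infty)$ be closed. A \emph{test} for $E$ at time $t>0$ consists of an open set $U\subset M$, Lipschitz maps $g:U\to\R$ and $z:U\to\R^2$, a number $\kappa$ and a $C^1$ function $a$, such that
\begin{itemize}
\item[(a)] $z\in\pa\phi(\nabla g)$ and $\Div z\ge\kappa$ a.e.\ in $U$, and $z\cdot n\le0$ on $U\cap\pa M$;
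\item[(b)] $g\le a(t')$ on $E(t')\cap U$ for all $t'\le t$ close to $t$;
\item[(c)] the contact set $E(t)\cap\{g=a(t)\}$ is nonempty and compact.
\end{itemize}
We call $E$ a \emph{subflow} if every test satisfies
\begin{equation}\label{subineq}
a'(t)\le\esssup_U\ \phi(\nabla g)(f-\kappa).
\end{equation}
An open set is a \emph{superflow} if its complement $Z$ is a subflow for the data $(-W,-f)$.
\end{definition}

Explicitly, a test for $Z$ has $z\in\pa\phi(\nabla g)$, $\Div z\le\kappa$, $z\cdot n\ge0$ and $g\ge a$ on $Z$, and the conclusion is $a'\ge\essinf_U\phi(\nabla g)(f-\kappa)$. The definition combines set-theoretic subsolutions \cite{Il} with the Lipschitz Cahn--Hoffman fields used in the theory of $\phi$-regular flows, see \cite{BN,GP2}.

\begin{definition}
An upper semicontinuous $u:\overline\Omega\times[0,\infty)\to\R$ is a \emph{subsolution} of \eqref{pde} if $\{u-\theta\ge\gamma\}$ is a subflow for all $\gamma\in\R$. A lower semicontinuous $u$ is a \emph{supersolution} if $\{u-\theta>\gamma\}$ is a superflow for all $\gamma$. A \emph{solution} is both.
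\end{definition}

The heart of the paper is the following inclusion principle.

\begin{theorem}\label{th:comp}
Assume \eqref{H} and $f\neq0$. Let $E$ be a subflow and $Z$ the complement of a superflow. Suppose that, on bounded time intervals, $\theta$ is bounded above on $E$ and bounded below on $Z$. If $E(0)\cap Z(0)=\emptyset$, then $E(t)\cap Z(t)=\emptyset$ for all $t\geq 0$.
\end{theorem}

\subsection{First properties}

\begin{lemma}\label{lem:speed}
For every small $r>0$ there is $\tau>0$ such that, if $E$ is a subflow and $E(t)\cap B_r(x)=\emptyset$, then $x\notin E[t,t+\tau]$. In particular, if $x\in E(t)$ and $t>0$, then $\dist(x,E(t'))\to0$ as $t'\uparrow t$.
\end{lemma}

\begin{proof}
Move $x$ inwards by a small multiple of $r$. This gives a point $y$ and a radius $R=cr$ such that $\po(y-x)\le R/2$, the set $Q:=\{\po(y-\cdot)\le R\}$ lies in $B_r(x)$, and $(y-x')\cdot n(x')<0$ at all wall points $x'\in B_r(x)$. Set
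\[
g:=-\max\{\po(y-\cdot),R/2\},\qquad z:=(y-\cdot)/|g|.
\]
Then (a) holds with $\kappa=-4/R$. Let $b:=|f|+5/R$ and $\tau:=R/(4b)$. If $x\in E[t,t+\tau]$, the maximum of $g(x')-b(t'-t)$ on $E\cap(Q\times[t,t+\tau])$ exceeds $-R$. So it is attained only in the interior of $Q$ and at times $t'>t$. This gives a test with $a'=b$, against \eqref{subineq}.
\end{proof}

Next we recover the velocity of a facet. Let $[w_-,w_+]$ be an edge of $W$, with form $\lambda$, outer normal $\nu$, and unit tangent $T$ pointing from $w_-$ to $w_+$. Fix a time $t>0$ and a $C^1$ function $a$. We say that $E$ \emph{lies below} near $x$ if $\lambda\le a(t')$ on $E(t')$ near $x$, for all $t'\le t$ close to $t$.

Consider a segment $I=[x_-,x_+]\subset E(t)\cap\{\lambda=a(t)\}$ with $x_+-x_-=LT$ and $L\ge0$. Assume that $E$ lies below near every point of $I\setminus\{x_\pm\}$, and that $n=-\nu$ at those of these points which are on the wall. An end $x_\pm$ is \emph{free} if $E$ lies below near it and $I$ cannot be prolonged past it within $E(t)$. A \emph{flux} $z_\pm\in[w_-,w_+]$ is \emph{admissible} at $x_\pm$ if one of the following holds:
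\begin{itemize}
\item[(1)] $L>0$ and $z_\pm=w_\mp$;
\item[(2)] $x_\pm$ is free, and either $x_\pm\notin\pa M$ or $z_\pm\cdot n(x_\pm)<0$.
\end{itemize}
For the complement $Z$ of a superflow we use the dual notions. The set $Z$ \emph{lies above} ($\lambda\ge a$), we require $n=\nu$ at interior wall points, (1) reads $z_\pm=w_\pm$, and (2) has $z_\pm\cdot n>0$.

\begin{lemma}\label{lem:facet}
For admissible fluxes, $(z_+-z_-)\cdot T\le(f-a'(t))L$ in the case of a subflow $E$. The opposite inequality holds for $Z$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $E$. Move each end of type (1) slightly inwards. Move each end of type (2) slightly outwards, to a point of the line which is not in $E(t)$. Let $[\sigma_-,\sigma_+]$ be the resulting range of the coordinate $\sigma=x\cdot T$. Let $U$ be the trace on $M$ of a thin rectangle around the new segment, a little longer than it at the ends of type (1).

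Let $z=z(\sigma)$ be affine on $[\sigma_-,\sigma_+]$ and constant on either side, with $z(\sigma_\pm)=z_\pm$. Let $g:=\lambda-\e\dist(\sigma,[\sigma_-,\sigma_+])$. For small $\e>0$ we have $z\in\pa\phi(\nabla g)$. Moreover $\Div z\ge\kappa:=(z_+-z_-)\cdot T/(\sigma_+-\sigma_-)$, because $\kappa\le0$ whenever there is an end of type (1). By continuity $z\cdot n<0$ on $U\cap\pa M$, and the contact set is nonempty and compact. Apply \eqref{subineq}, let $\e\to0$, and let the new ends tend to $x_\pm$.
\end{proof}

\begin{corollary}\label{cor:facet}
{\rm(i)} If $L=0$ and both ends are free, then $I$ is a wall point at which $z\cdot n\ge0$ on the whole edge (for $Z$: $z\cdot n\le0$).

{\rm(ii)} Consider a segment of $Z$ which has positive length or two free ends. If $a'<f$, it has no free end off the wall.
\end{corollary}

\begin{proof}
If (i) fails, there are admissible fluxes for which $(z_+-z_-)\cdot T$ has the wrong sign. In (ii) we may assume $L>0$, by (i). The vertex allowed by (1) at the other end is also admissible at a free end off the wall, and this would give $a'\ge f$.
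\end{proof}

\section{The distance between two flows}\label{sec:contact}

Up to the end of Section~\ref{sec:comparison}, $E$ and $Z$ are as in Theorem~\ref{th:comp}. Exchanging their roles if necessary, we assume $f>0$.

\subsection{Critical points}
Let $p\in\pa M$ and let $v$ be a vertex of $W$ with $v\cdot n(p)=0$. By \eqref{H}, either $\Omega$ or its complement is strictly convex near $p$. In the second case we call $p$, and the pair $(p,v)$, \emph{critical}. Compact sets contain finitely many critical points.

Near a critical pair we put the origin at $p$. Let $W_1,W_2$ be the edges at $v$, with forms $\lambda_1,\lambda_2$ and unit directions $e_1,e_2$ pointing away from $v$. We label them so that $e_1\cdot n(p)<0<e_2\cdot n(p)$. Then $\lambda_i(v)=1$, $\lambda_i(e_i)=0$, $\lambda_1(e_2)<0$ and $\lambda_2(e_1)<0$. Near $p$,
\begin{equation}\label{localM}
M=\{\lambda_2\le\lambda_1+\omega(\lambda_1)\},\qquad\omega(0)=\omega'(0)=0,\quad\omega''>0.
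\end{equation}
For wall points near $p$ we write $x\prec y$ if $\lambda_1(x)<\lambda_1(y)$. We have $v\cdot n(x)>0$ for $x\prec p$ and $v\cdot n(x)<0$ for $x\succ p$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:notch}
There are $\mu\in(0,1/2]$ and a neighbourhood of $p$ such that
\[
G:=\max\{\lambda_1,\lambda_2,\lambda_2/\mu\}
\]
has the following property. Let $U$ be an open subset of this neighbourhood. Suppose that $G\ge a(s')$ on $Z(s')\cap U$ for $s'\le s$ close to $s$, and that at time $s$ equality holds on a nonempty compact set. Then $a'(s)\ge f/2$.
\end{lemma}

\subsection{Contacts}
Fix small constants $0<\eta_*\ll r_*$ and set
\[
D(t,s):=\eta_*\wedge\inf\{\po(y-x):\ x\in E(t),\ y\in Z(s)\cap B_{r_*}(x)\}.
\]
For bounded times these pairs stay in a compact set. Hence $D$ is lower semicontinuous, and $D(t,s)=0$ exactly when $E(t)$ meets $Z(s)$. By Lemma~\ref{lem:speed},
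\begin{equation}\label{nojump}
D(t',s')\to D(t,s)\quad\text{as }(t',s')\to(t,s)\text{ with }t'\le t,\ s'\le s.
\end{equation}

A \emph{contact} is a point $(t,s)\in(0,\infty)^2$ together with a $C^1$ function $\psi$ such that $D(t,s)=\psi(t,s)>0$ and $D\ge\psi$ at all nearby $(t',s')$ with $t'\le t$, $s'\le s$. Its \emph{gap} and its \emph{speeds} are
\[
\eta:=\psi(t,s),\qquad A:=-\pa_t\psi(t,s),\qquad B:=\pa_s\psi(t,s).
\]
A \emph{contact pair} is a pair $(x,y)\in E(t)\times Z(s)$ of nearby points with $\po(y-x)=\eta$. Its \emph{direction} is $(y-x)/\eta\in\pa W$.

\begin{proposition}\label{prop:contact}
For every small $\rho>0$ there are $\eta_0,C_0>0$ with the following property. Suppose that a contact has $\eta<\eta_0$ and $A-B>C_0\eta$. Then some contact pair $(x,y)$ lies in $B_\rho(p)$ for a critical pair $(p,v)$.

If in addition $|A|,|B|\le f/4$, these can be chosen so that $y$ is a wall point, $y\succ p$, and
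\begin{equation}\label{alternative}
\po(p-x)<\eta\qquad\text{or}\qquad x\in\pa M,\ \ p\preceq x\prec y.
\end{equation}
\end{proposition}

\begin{proof}
Since the wall is $C^2$, a contact pair of direction $z$ satisfies
\begin{equation}\label{signs}
z\cdot n(x)\le C\eta\ \text{ if }x\in\pa M,\qquad z\cdot n(y)\ge-C\eta\ \text{ if }y\in\pa M.
\end{equation}
Call the pair \emph{grazing} if $x\in\pa M$ and $z\cdot n(x)\ge0$, or $y\in\pa M$ and $z\cdot n(y)\le0$. Then $|z\cdot n|\le C\eta$. As $0$ is interior to $W$, the tangent of any edge through $z$ then satisfies $|T\cdot n|\ge c$. There are no grazing pairs where $\Omega$ is strictly convex. By \eqref{H} there is thus $c_1=c_1(\rho)>0$ such that, for small $\eta$,
\begin{equation}\label{graze}
\begin{gathered}
\text{a grazing pair with direction within $c_1$ of a vertex $v$}\\
\text{lies in $B_{\rho/2}(p)$, for some $p$ such that $(p,v)$ is critical.}
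\end{gathered}
\end{equation}

We also note that, for a contact pair near a critical pair,
\begin{equation}\label{between}
\text{if $y\in\pa M$, $y\succ p$, and either $z\in W_1$ or $x\in\pa M$, $x\prec p$, then }\po(p-x)<\eta.
\end{equation}
Indeed, if $z\in W_1$, then \eqref{localM} gives $\omega(\lambda_1(x))\ge(\lambda_2-\lambda_1)(x)\ge\omega(\lambda_1(y))>0$. Since $\lambda_1(x)<\lambda_1(y)$, this forces $\lambda_1(x)<0$. So in both cases $p-x$ points almost in the direction $v$, and $\po(p-x)=\max_i\lambda_i(p-x)$. Finally $\lambda_i(p-x)<\lambda_i(y-x)\le\eta$.

\smallskip\noindent\textbf{Step 1.} (Vertex contacts)
Suppose that the directions of all contact pairs are vertices. Take one pair $(x,y)$, of direction $v$. Then $x$ is isolated in $E(t)\cap\{\po(y-\cdot)=\eta\}$. If $x\notin\pa M$ or $v\cdot n(x)<0$, the test with $g=-\po(y-\cdot)$, $z\equiv v$, $\kappa=0$ gives $A\le f$. Likewise $B\ge f$ if $y\notin\pa M$ or $v\cdot n(y)>0$. As $A>B$, the pair is grazing, and \eqref{graze} applies.

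If $B\le f/4$, it follows that $y\in\pa M$ and $y\succeq p$. If $y=p$, then near $p$ we have $G\ge\max_i\lambda_i=\po(\cdot-x)-\eta$, and Lemma~\ref{lem:notch} gives $B\ge f/2$. So $y\succ p$, and \eqref{between} applies.

\smallskip\noindent\textbf{Step 2.} (Facet contacts)
From now on some contact pair $(x_0,y_0)$ has its direction in the relative interior of an edge $[w_-,w_+]$. For any such pair, $E$ lies below near $x_0$, with $a'=A$, and $Z$ lies above near $y_0$, with $a'=B$.

Let $J\subset E(t)$ and $J'\subset Z(s)$ be the maximal segments parallel to $T$ through $x_0$ and $y_0$. The set
\[
\mathcal P:=\{(x,y)\in J\times J':\ y-x\in\eta[w_-,w_+]\}
\]
is compact and convex, and it is stable under componentwise maxima and minima for the order given by $T$. Let $(x_\pm,y_\pm)$ be its largest and smallest elements, and let $z_\pm$ be their directions. Set $I:=[x_-,x_+]$ and $I':=[y_-,y_+]$, with lengths $L$ and $L'$. Then
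\[
L'=L+\eta\Delta,\qquad\Delta:=(z_+-z_-)\cdot T.
\]

Taking convex combinations with $(x_0,y_0)$, we see that every interior point of $I$ or $I'$ belongs to a pair whose direction is interior to the edge. So $E$ lies below, or $Z$ above, near it. If such a point is on the wall, then $n=\pm\nu$, and \eqref{signs} gives the sign required in Lemma~\ref{lem:facet}. The same argument and the extremality of $(x_\pm,y_\pm)$ show that
\begin{equation}\label{ends}
\begin{aligned}
&x_\pm\text{ is free unless }z_\pm=w_\mp,\text{ in which case }L>0;\\
&y_\pm\text{ is free unless }z_\pm=w_\pm,\text{ in which case }L'>0.
\end{aligned}
\end{equation}
Thus $z_\pm$ is admissible for both $I$ and $I'$ if $(x_\pm,y_\pm)$ is not grazing.

Suppose that $L,L'>0$. If $(x_\pm,y_\pm)$ is grazing, then $\pm T\cdot n\ge c$ at the wall point in question. We then obtain an admissible flux by moving $z_\pm$ by $C\eta$ towards the vertex allowed by (1), stopping if we reach it. Lemma~\ref{lem:facet} yields
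\begin{equation}\label{mainest}
A-B\le\frac{\Delta+C\eta}{L'}-\frac{\Delta-C\eta}{L}=\eta\,\frac{C(L+L')-\Delta^2}{LL'},
\end{equation}
and we may take $C=0$ if neither end pair is grazing.

Fix $c_0>0$, small in comparison with $c_1^2$, $\rho$ and $1/f$. If $L\ge c_0$, then \eqref{mainest} contradicts $A-B>C_0\eta$ for large $C_0$. Hence $L<c_0$.

\smallskip\noindent\textbf{Step 3.} (Short facets lie near a critical point)
We claim that $\mathcal P$ contains a grazing pair with direction within $c_1$ of $w_-$ or $w_+$. If $L=0$ or $L'=0$, then $(x_0,y_0)$ is such a pair, by Corollary~\ref{cor:facet}(i), \eqref{signs} and $|T\cdot n|\ge c$.

Let $L,L'>0$ and suppose that the claim fails. By \eqref{mainest} one end pair is grazing, say $(x_+,y_+)$, so that $|z_+-w_\pm|>c_1$. If $z_-$ is a vertex, then $|\Delta|>c_1$, and \eqref{mainest} gives $A<B$. Otherwise $x_-$ and $y_-$ are both free. They are off the wall, since $T\cdot n>0$ nearby. Using the flux $w_-$ at $x_-$ and the flux $w_+$ at $y_-$, we get $A<f<B$. Both cases are impossible, and the claim follows.

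By \eqref{graze}, $I$ and $I'$ lie in $B_\rho(p)$ for a critical pair $(p,v)$, and the edge is $W_1$ or $W_2$.

\smallskip\noindent\textbf{Step 4.} (Slow contacts)
Let $|A|,|B|\le f/4$, and orient the edge so that $T\cdot n(p)<0$.

If $L'=0$, Corollary~\ref{cor:facet}(i) shows that the edge is $W_1$ and that $y_0$ is a wall point with $y_0\succeq p$. Suppose that $y_0=p$. Then $\{p\}$ is a component of $Z(s)\cap\{\lambda_1=0\}$, and $G\ge\lambda_1$. So Lemma~\ref{lem:notch} gives $B\ge f/2$, which is false. Thus $y_0\succ p$, and \eqref{between} applies.

Let $L'>0$. Then $y_+$ is off the wall, so it is not free, by Corollary~\ref{cor:facet}(ii). By \eqref{ends}, $z_+=w_+$ and $x_+$ is free.

Suppose that the edge is $W_1$. Then $z_-\ne w_+$, since otherwise $y_-$ would be free and, by \eqref{signs}, off the wall. So $x_-$ is free too. All fluxes in the middle third of $W_1$ are then admissible at both ends of $I$, and Lemma~\ref{lem:facet} gives $|w_+-w_-|/3\le2fL$. This contradicts $L<c_0$.

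Hence the edge is $W_2$ and $w_+=v$. For the same reason, the ends of $I$ cannot both be free and off the wall. Thus $z_-=v$ or $x_-\in\pa M$. In both cases $z_-\ne w_-$, by \eqref{signs}. So $y_-$ is free, and therefore on the wall. If $y_-\preceq p$, fluxes arbitrarily close to $v$ are admissible at $y_-$, while $v$ is admissible at $y_+$, and we get $B\ge f$. So $y_-\succ p$, and \eqref{alternative} for $(x_-,y_-)$ follows from \eqref{between}.
\end{proof}

\begin{remark}\label{rem:local}
The proof tests $Z$ only in arbitrarily small neighbourhoods of the set of points $y$ which belong to contact pairs.
\end{remark}

\section{Flows near a critical point}\label{sec:critical}

Fix a critical pair $(p,v)$ and a time span $\tau>0$. In this section $r>0$ is sufficiently small, depending on $\tau$. We write $B_r:=B_r(p)$ and call $\pa B_r$ the \emph{circle}. The first two lemmas show that $Z$ quickly leaves regions in which it is enclosed.

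\begin{lemma}\label{lem:fill}
Let $U\subset B_{2r}\cap\{G<l\}$ be open. If $\pa U\cap\{G<l\}$ misses $Z[s-\tau,s]$, then $U\cap Z(s)=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise the minimum of $G(y)+\frac f4(s-s')$ on $Z\cap(\overline U\times[s-\tau,s])$ is less than $l$. All minimizers then have $y\in U$. They also have $s'>s-\tau$, because the oscillation of $G$ on $B_{2r}$ is less than $f\tau/4$. Lemma~\ref{lem:notch} gives $f/4\ge f/2$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:anchor}
There is $c>0$ with the following property. Let $K\subset\overline B_r$ be a continuum which misses $Z[s-\tau,s]$ and contains a wall point $x$. Let $y\in Z(s)\cap B_r$ be a wall point with $y\succ x$, $y\succ p$ and $G(y)<cr$. Then $\lambda_1\le G(y)$ on $K$.
\end{lemma}

\begin{proof}
Otherwise choose $l$ with $G(y)<l<\min\{cr,\max_K\lambda_1\}$. The set $K\cup(\overline B_r\cap\{\lambda_1\ge l\})$ is a continuum which misses $y$ and contains wall points on both sides of $y$. Hence the component $U$ of $y$ in $(B_{2r}\cap\{G<l\})\setminus K$ does not reach $\pa B_{3r/2}$. Thus $\pa U\cap\{G<l\}\subset K$, and Lemma~\ref{lem:fill} gives $y\notin Z(s)$.
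\end{proof}

The next two lemmas express that short convex facets recede very fast.

\begin{lemma}\label{lem:cap}
Let $x\in E(t)\cap B_r$ with $t\ge\tau$. For $i=1,2$, let $H_i$ be the component of $x$ in
\[
E[t-\tau,t]\cap\overline B_r\cap\{\lambda_i\ge\lambda_i(x)\}.
\]
Then $H_1$ meets the circle, and $H_2$ meets the circle or the wall.
\end{lemma}

\begin{proof}
Otherwise there is an open $U\subset B_r$ containing $x$ whose boundary misses the displayed set, and which is disjoint from the wall if $i=2$. Maximize $\lambda_i(x')+t'$ on $E\cap(\overline U\times[t-\tau,t])$. Maximizers have $\lambda_i(x')\ge\lambda_i(x)$, so $x'\in U$. They have $t'>t-\tau$, as $r$ is small. Take an affine field $z$ on $B_r$ with values in the middle third of $W_i$ and $\Div z\ge c/r$. For $i=1$ it satisfies $z\cdot n<0$. We get a test with $g=\lambda_i$ and $a'=-1$, so that $-1\le f-c/r$. This is false for small $r$.
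\end{proof}

\begin{lemma}\label{lem:finger}
For every $d\in(0,r)$ there are $\e,d'>0$ with the following property. Let $X$ be $E$ or $Z$. Let $V\subset\{|\lambda_1|\le\e\}$ be a relatively open subset of $\overline B_r$ whose relative boundary misses $X[t_1,t_2]$. If $X(t_1)$ misses $V\cap B_d$, then $X[t_1,t_2]$ misses $V\cap B_{d'}$.
\end{lemma}

\begin{proof}
The set $V$ is within distance $C\e$ of the segment $[0,re_1]$. Choose an edge of $W$ (of $-W$, if $X=Z$) whose form satisfies $\lambda(e_1)<0$, and let $\gamma:=\lambda(de_1/2)<0$. For small $\e$ we have $\lambda<\gamma$ on $X(t_1)\cap V$. It is enough to show that this persists.

At a first time when it fails, we still have $\lambda\le\gamma$ on $X\cap V$, by Lemma~\ref{lem:speed}. The set where equality holds is compact and lies in $B_{C\e}(de_1/2)$, away from the wall and the circle. Test there with $g=\lambda$, $a\equiv\gamma$ and an affine $z$ with $\Div z\ge c/\e$. This gives $0\le f-c/\e$, which is false for small $\e$.
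\end{proof}

\section{The comparison principle}\label{sec:comparison}

We study the closed set $\mathcal C:=\{(t,s):D(t,s)=0\}$ near one of its points $P_0=(t_0,s_0)$ with $t_0,s_0>0$. Only finitely many critical points are relevant for times near $P_0$.

\begin{lemma}\label{lem:exposed}
Let $\Phi\in C^1$ satisfy $(\pa_t+\pa_s)\Phi(P_0)<0$, and suppose that $\Phi|_{\mathcal C}$ has a local maximum at $P_0$. Then $E(t_0)\cap Z(s_0)$ contains a critical point.
\end{lemma}

\begin{proof}
Suppose not. Subtracting $\Phi(P_0)+|P-P_0|^2$, we may assume that, on a closed disc $\mathcal N$ around $P_0$,
\[
\Phi(P_0)=0,\qquad\Phi<0\ \text{ on }\mathcal C\setminus\{P_0\},\qquad(\pa_t+\pa_s)\Phi\le-c.
\]
If $\mathcal N$ and $\rho$ are small, no ball $B_\rho(p)$ with $p$ critical meets both $E(t)$ and $Z(s)$ for $(t,s)\in\mathcal N$. Take $\eta_0,C_0$ from Proposition~\ref{prop:contact}, and $\Lambda>C_0/c$.

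Let $P_1:=P_0-(\delta,\delta)$ and $b:=\Phi(P_1)/2>0$. On $\mathcal N\cap\{\Phi>b\}$ consider
\[
\Psi:=\log D-\Lambda\Phi+\frac b{\Phi-b}.
\]
This function attains its minimum $m$. On $\pa\mathcal N$ it is bounded below independently of $\delta$, whereas $m\le\log D(P_1)+1\to-\infty$ as $\delta\to0$, by \eqref{nojump}. So for small $\delta$ the minimum point is interior, and $D<\eta_0$ there. It is a contact for $\psi:=\exp(m+\Lambda\Phi-b/(\Phi-b))$, and $A-B\ge c\Lambda\eta>C_0\eta$. This contradicts Proposition~\ref{prop:contact}.
\end{proof}

The next two lemmas exclude supporting lines parallel to the axes. They are not symmetric to each other, because $f>0$. In both, $r=r(\tau)$ is as in Section~\ref{sec:critical}.

\begin{lemma}\label{lem:v1}
There is no $\tau>0$ such that $D>0$ on $[t_0-2\tau,t_0)\times[s_0-2\tau,s_0]$.
\end{lemma}

\begin{proof}
Suppose that there is one.

\smallskip\noindent\textbf{Step 1.} (The wall near a critical point)
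Let $(p,v)$ be critical with $p\in E(t_0)\cap Z(s_0)$. We claim that, close enough to $p$, there are no wall points
\begin{equation}\label{feet}
p\prec x\prec y,\qquad x\in E(t),\quad y\in Z(s),\qquad t\in[t_0-\tau,t_0),\quad s\in[s_0-\tau,s_0].
\end{equation}
Otherwise take such $x_j,y_j\to p$, with times $t_j,s_j$ and with $G(y_{j+1})<\lambda_1(x_j)$. Let $K_j$ be the component of $x_j$ in the compact set $Y_j:=E[t_0-2\tau,t_j\vee t_{j+1}]\cap\overline B_r$, which misses $Z[s_0-2\tau,s_0]$.

Lemma~\ref{lem:anchor} gives $\lambda_1\le G(y_j)$ on $K_j$. It also gives $x_{j+1}\notin K_j$, since otherwise $\lambda_1(x_j)\le G(y_{j+1})$. By Lemma~\ref{lem:cap}, a continuum in $Y_j\cap\{\lambda_1>0\}$ joins $x_{j+1}$ to the circle. It misses $K_j$ and separates $x_j$ from $\{\lambda_1\le0\}$. Hence $0<\lambda_1\le G(y_j)\to0$ on $K_j$.

So $K_j$ has a neighbourhood $V_j$ in $\overline B_r$, contained in a strip of vanishing width, whose relative boundary misses $Y_j$. Since $p\in Z(s_0)$, the set $E(t_0-2\tau)$ misses some ball $B_d$. Lemma~\ref{lem:finger} gives $x_j\notin B_{d'}$ for large $j$, a contradiction.

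\smallskip\noindent\textbf{Step 2.} (A slow contact)
Choose $\rho$ so that the claim holds in $B_\rho(p)$ for all these pairs. We also require that, for the other critical points and for $(t,s)$ near $P_0$, the ball $B_\rho(p)$ does not meet both $E(t)$ and $Z(s)$. Take $\eta_0,C_0$ from Proposition~\ref{prop:contact}. Fix a small $\delta<\tau/3$ with $3C_0\delta<1$. Then fix $\beta\in(0,f/8)$ such that $3\beta\delta<\eta_0$ and $D(t_0-\delta,\cdot)>3\beta\delta$ on $[s_0-2\tau,s_0]$. On $[t_0-\delta,t_0]\times[s_0-2\tau,s_0]$ set
\[
\psi(t,s):=\beta\big(\delta+2(t_0-t)-(s_0-s)\big).
\]
Let $t$ be the first time at which $D(t,s)\le\psi(t,s)$ for some $s$. By \eqref{nojump}, $D(t,\cdot)\ge\psi(t,\cdot)$. As $D(P_0)=0<\psi(P_0)$, we have $t<t_0$. So $\eta:=\psi(t,s)=D(t,s)$ is positive, and $s>s_0-3\delta$.

This is a contact with $A=2\beta$, $B=\beta$ and $A-B>C_0\eta$. Proposition~\ref{prop:contact} gives a critical $p\in E(t_0)\cap Z(s_0)$ and a contact pair satisfying \eqref{alternative}. Now $\po(p-x)\ge D(t,s_0)\ge\psi(t,s_0)\ge\eta$. So the first alternative fails, and $x\neq p$. The second alternative is then \eqref{feet}, which was excluded.
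\end{proof}

\begin{lemma}\label{lem:v2}
There is no $\tau>0$ such that $D>0$ on $[t_0-2\tau,t_0]\times[s_0-2\tau,s_0)$.
\end{lemma}

\begin{proof}
Suppose that there is one.

\smallskip\noindent\textbf{Step 1.} (A dichotomy)
Let $(p,v)$ be critical with $p\in E(t_0)\cap Z(s_0)$. We claim that in a neighbourhood of $p$ one of the following holds:
\begin{itemize}
\item[(I)] $Z(s)$ contains no wall point $y\succ p$, for all $s\in[s_0-\tau,s_0)$;
\item[(II)] $E[t_0-\tau,t_0]\subset\{\lambda_1\le0\}$.
\end{itemize}
Assume that both fail, and let $Y:=E[t_0-2\tau,t_0]\cap\overline B_r$. Since (I) fails, Lemma~\ref{lem:anchor} shows that $\lambda_1\le0$ on every component of $Y$ which contains a wall point $x\preceq p$. This applies to the component of $p$. By Lemma~\ref{lem:cap}, that component then contains the whole segment $S:=[0,re_1]$.

Since (II) fails, there are $x_j\to p$ in $E[t_0-\tau,t_0]$ with $\lambda_1(x_j)>0$. Their components $K_j$ in $Y$ miss $S$, and any Hausdorff limit of them lies in the component of $p$. So $0<\lambda_1\le\e_j\to0$ on $K_j$. Apply Lemma~\ref{lem:cap} at $x_j$. The set $H_1$ shows that $K_j$ meets the circle. By \eqref{localM} the set $H_2$ shrinks to $p$, so $K_j$ also meets the wall. Let $x_j'\succ p$ be its first wall point.

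Let $V_j$ be the component of $\overline B_r\setminus(S\cup K_j)$ which contains the wall between $p$ and $x_j'$. It lies in $\{0<\lambda_1\le\e_j\}$, and its relative boundary misses $Z(s)$ for $s\in[s_0-2\tau,s_0)$. For large $j$ it misses $Z(s_0-2\tau)$, which is at positive distance from $S$. By Lemma~\ref{lem:finger}, (I) holds after all. This proves the claim.

\smallskip\noindent\textbf{Step 2.} (Removal of a corner)
Consider a pair which satisfies (II). Apply Lemma~\ref{lem:facet} with $a\equiv0$ and with fluxes in the middle third of $W_1$. It shows that the component of $p$ in $E(t_0)\cap\{\lambda_1=0\}$ is not a point. Choose $b>0$ so small that $\Pi:=\{|\lambda_1|,|\lambda_2|<2b\}$ lies in $B_r$, that (II) holds in $\Pi$, and that $\Pi\cap\{\lambda_1=0\}\subset E(t_0)$. Define the open subsets of $\Pi$
\[
R:=\{0<\lambda_1<b,\ \lambda_2>-b\},\qquad Q:=R\cap\{\lambda_2>0\}.
\]
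The sets $R$ of different pairs are disjoint. This is clear for different points $p$. If $(p,v')$ also satisfies (II), with $v'$ opposite to $v$ and with form $\lambda_1'$, then $\lambda_1'(e_1)\le0$ and $\lambda_1'(v)<0$, so that $\lambda_1'<0$ on $R$.

Let $\widetilde Z$ be the closed set obtained by removing all the sets $Q$ from $Z$, and let $\widetilde D\ge D$ be the corresponding distance. We still have $\widetilde D(P_0)=0$, since either no set is removed or $p\in\widetilde Z(s_0)$ for a pair satisfying (II). Choose $\rho$ so that, for $(t,s)$ near $P_0$ with $s<s_0$ and for every critical pair,
\begin{equation}\label{nowall}
\text{$B_\rho(p)$ misses $E(t)$, or contains no wall point $y\succ p$ of $\widetilde Z(s)$.}
\end{equation}
Take $\eta_0,C_0$ from Proposition~\ref{prop:contact}. Fix a small $\delta<\tau/3$, depending on $C_0$ and $b$. Then take $\beta>0$ so small that, in particular, $D>3\beta\delta$ on $[t_0-2\tau,t_0]\times[s_0-2\tau,s_0-\delta]$. On $[t_0-2\tau,t_0]\times[s_0-\delta,s_0]$ set
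\[
\psi(t,s):=\beta\big(\delta+2(s_0-s)-(t_0-t)\big).
\]
Let $s$ be the first time at which $\widetilde D(t,s)\le\psi(t,s)$ for some $t$. We claim that
\begin{equation}\label{Gbound}
G\ge\psi(t_0,s')\quad\text{on }Z(s')\cap R,\qquad s_0-\delta\le s'\le s.
\end{equation}
Let $s'<s$, $l:=\psi(t_0,s')$ and $U:=R\cap\{G<l\}$. A point $y\in\pa U$ with $G(y)<l$ has either $\lambda_1(y)=0$, or $\lambda_2(y)=-b$ and $0<\lambda_1(y)<l$. It is in none of the sets $Q$. Moreover $x:=y-\lambda_1(y)v$ belongs to $E(t_0)$, and $\po(y-x)<l$. So $y\notin Z[s_0-2\tau,s']$, and Lemma~\ref{lem:fill} gives \eqref{Gbound}. The case $s'=s$ follows from Lemma~\ref{lem:speed}.

Next we check that $\widetilde D(\cdot,s)\ge\psi(\cdot,s)$; only times $t'\ge t_0-3\delta$ matter. By Lemma~\ref{lem:speed}, each $y\in\widetilde Z(s)$ is a limit of points $y_j\in Z(s_j)$ with $s_j\uparrow s$. If $y_j\in\widetilde Z(s_j)$ infinitely often, we pass to the limit. Otherwise $y\in\pa Q$ for some $Q$. Then either $\lambda_1(y)=b$, and $y$ is far from $E(t')$, or $\lambda_2(y)=0$. In the latter case (II) and \eqref{Gbound} give, for nearby $x\in E(t')$,
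\[
\po(y-x)\ge\lambda_1(y)=G(y)\ge\psi(t_0,s)\ge\psi(t',s).
\]

As in the previous lemma, it follows that $s<s_0$ and that $(t,s)$ is a contact for $\widetilde D$. It has $A=-\beta$, $B=-2\beta$ and $0<\eta\le3\beta\delta$, so that
\begin{equation}\label{fast}
A-B\ge\eta/(3\delta).
\end{equation}

\smallskip\noindent\textbf{Step 3.} (Conclusion)
Suppose first that no contact pair has $y$ in one of the sets $R$. A critical point satisfying (II) is not in $Z(s)$, because $s<s_0$. So no contact pair has $y$ in the closure of a set $Q$, and $\widetilde Z=Z$ near all these points $y$. By Remark~\ref{rem:local}, Proposition~\ref{prop:contact} applies to $\widetilde Z$. For $3C_0\delta<1$ its conclusion contradicts \eqref{nowall}.

So some contact pair $(x,y)$ has $y\in R$. For any such pair $\lambda_2(y)\le0$, and by (II) and \eqref{Gbound}
\[
\eta\ge\lambda_1(y-x)\ge\lambda_1(y)=G(y)\ge\psi(t_0,s)\ge\eta.
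\]
Hence $t=t_0$, $\lambda_1(y)=\eta$, and the direction of the pair lies in $W_1$. Near the open segment $\Sigma:=\{\lambda_1=\eta,\ -b<\lambda_2<\mu\eta\}$ we have $G=\lambda_1$, so $Z$ lies above there, with $a'=B$. Since $\Sigma$ meets $Z(s)$ and misses the wall, Corollary~\ref{cor:facet}(ii) gives $\Sigma\subset Z(s)$.

Choose a contact pair $(x_0,y_0)$ with $y_0\in\Sigma\setminus\overline Q$ and with direction interior to $W_1$. Construct $I$ and $I'$ for $E$ and $\widetilde Z$ as in Step 2 of Proposition~\ref{prop:contact}, with $T=e_1$. Then $L,L'\ge cb$, and $y_-$ is the point of $\Sigma$ where $\lambda_2=0$. The flux $v=w_-$ is admissible at $y_-$ for $Z$, by (1). We prolong $I$ up to $p$, which adds at most $C\eta$ to its length. By (II), $E$ lies below near the added part. The new end $p$ is free, and fluxes arbitrarily close to $v$ are admissible there.

If $y_+$ is not in the closure of a set $Q$, we treat the other end as in Proposition~\ref{prop:contact}. Otherwise $y_+$ lies in the set $R$ of another critical pair. By the argument just given, $I'$ then runs along the segment $\Sigma$ of that pair, with the same edge, and we treat this end like the first.

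In all cases the lengths and the fluxes for $E$ and for $Z$ differ by at most $C\eta$. Lemma~\ref{lem:facet} gives $A-B\le C(b)\eta$, which contradicts \eqref{fast} for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Suppose that $\mathcal C$ meets the diagonal. For $\alpha>0$, the function $-(t+s)-(t-s)^2/\alpha$ attains its maximum on $\mathcal C$ at a point $P_0=(t_0,s_0)$. We have $D>0$ near $(0,0)$, and $t_0-s_0\to0$ as $\alpha\to0$. So we may fix $\alpha$ such that $t_0,s_0>0$. Subtracting $|P-P_0|^2$, we get a function $\Phi$ whose restriction to $\mathcal C$ has a strict maximum at $P_0$, and $(\pa_t+\pa_s)\Phi(P_0)=-2$.

Suppose that $\pa_t\Phi(P_0)<0$. Choose a closed disc $\mathcal N$ around $P_0$ on which $\pa_t\Phi<0$ and $(\pa_t+\pa_s)\Phi<0$. Take it so small that every critical point in $E(t)\cap Z(s)$, with $(t,s)\in\mathcal N$, belongs to $Z(s_0)$. If such a point existed with $t<t_0$, we would have $(t,s_0)\in\mathcal C$ and $\Phi(t,s_0)>\Phi(P_0)$. Hence
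\begin{equation}\label{nocrit}
E(t)\cap Z(s)\text{ contains no critical point if }(t,s)\in\mathcal N\text{ and }t<t_0.
\end{equation}
By Lemma~\ref{lem:v1}, the set $\mathcal C':=\mathcal C\cap\mathcal N\cap\{t<t_0\}$ accumulates at $P_0$. So it contains a point at which $\Phi$ exceeds its supremum on $\mathcal C\cap\pa\mathcal N$. For small $\e>0$, the function $\Phi-\e/(t_0-t)$ therefore attains its maximum over $\mathcal C'$ in the interior of $\mathcal N$. Its derivative in the direction $(1,1)$ is negative, and Lemma~\ref{lem:exposed} contradicts \eqref{nocrit}.

Otherwise $\pa_s\Phi(P_0)<0$, and we argue in the same way with Lemma~\ref{lem:v2}.
\end{proof}

\section{Convergence of the minimizing movements scheme}\label{sec:scheme}

\subsection{The scheme}
Let $d(x,y)$ be the infimum of $\int\po(\dot\xi)$ over Lipschitz paths $\xi$ from $x$ to $y$ in $M$, truncated at $1$. Let $X\subset M$ be a closed set which agrees with $\{\theta\le0\}$ outside a compact set, and put
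\[
\sd_X(x):=\inf_{y\in X}d(y,x)-\inf_{y\notin X}d(x,y).
\]
For $0<h<1/|f|$ consider, among the sets $F$ with $|F\triangle X|<\infty$, the problem
\begin{equation}\label{atw}
\min_F\ \int_{\pa^*F\setminus\pa M}\phi(\nu_F)\,d\mathcal H^1+\int_M(\chi_F-\chi_X)\Big(\frac{\sd_X}h-f\Big)\,dx .
\end{equation}

We recall the standard properties of this problem, see \cite{ATW,LS,Ch}. Outside a compact set the last integrand is at least $(1/h-|f|)|\chi_F-\chi_X|$, so minimizers exist by the direct method. The forcing term is bounded, so minimizers and their complements satisfy uniform density estimates up to the wall. Hence a minimizer agrees with $X$ outside a compact set, and coincides a.e.\ with the support of its characteristic function. We always choose this closed representative. By the submodularity of the perimeter there is a largest minimizer $T_hX$, and $X\subset X'$ implies $T_hX\subset T_hX'$. By the coarea formula, $\chi_{T_hX}$ is also a minimizer among functions with values in $[0,1]$. Finally, $M\setminus T_hX$ solves \eqref{atw} for $M\setminus X$ and the data $(-W,-f)$.

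Given $u_0\in C(\overline\Omega)$, we set
\[
E^{h,\gamma}_k:=T_h^k\{u_0-\theta\ge\gamma\},\qquad u^h(x,t):=\theta(x)+\sup\{\gamma:\ x\in E^{h,\gamma}_{\lfloor t/h\rfloor}\}.
\]
Since $T_h$ commutes with the shift $\vartheta\mapsto\vartheta+2\pi$, the function $u^h$ is single-valued on $\overline\Omega$. Theorem~\ref{main}(iii) asserts that $u^h\to u$.

\subsection{Consistency and convergence}

\begin{lemma}\label{lem:cons}
Let $h_j\to0$ and $X^j_k:=T_{h_j}^kX^j_0$, with $X^j_k:=X^j_0$ for $k<0$. Let $X\subset M\times\R$ be the set of all cluster points of sequences $(x_j,k_jh_j)$ with $x_j\in X^j_{k_j}$. Then \eqref{subineq} holds for every test for $X$ at a time $t>0$. It also holds at $t=0$ if $U$ misses $X(-1)$. The same is true for the complements of the $X_k^j$, with the data $(-W,-f)$.
\end{lemma}

\begin{proof}
We use only minimality, and the fact that for $k\geq1$ every neighbourhood of a point of $X^j_k$ meets $X^j_k$ in positive measure. So the proof covers the complements too.

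Consider a test with contact set $K$, and an open set $U'$ with $K\subset U'\Subset U$. Along a subsequence, $(x_j,k_jh_j)\to(x,t)$ for some $x\in K$ and $x_j\in X^j_{k_j}$. Fix a small $\delta>0$, and drop the index $j$ from $h_j$ and $X^j_k$. Among the integers $k\le k_j$ with $kh\ge t-\delta$, choose one which maximizes
\[
\gamma_k-a(kh)-(kh-t)^2,\qquad\gamma_k:=\sup_{X_k\cap U'}g.
\]
By (b) and (c) of Definition~\ref{def:sub}, we have $kh\to t$, and the caps $X_k\cap U'\cap\{g>\gamma_k-h^2\}$ concentrate on $K$. For large $j$ we have $k\ge1$, so the caps have positive measure, and
\begin{equation}\label{previous}
\gamma_{k-1}\le\gamma_k-h\,(a'(t)+o(1)).
\end{equation}

Let $\zeta:=(g-\gamma_k+h^2)^+$, and let $\chi$ be the characteristic function of $X_k\cap U'$. Then $\chi\zeta$ has compact support in $U'$ and values in $[0,1]$. By (a) and the divergence theorem,
\[
\int\chi\,\phi(\nabla\zeta)\,dx=\int\chi\,z\cdot\nabla\zeta\,dx\le\int_{U'\cap\pa^*X_k\setminus\pa M}\zeta\,\phi(\nu_{X_k})\,d\mathcal H^1-\kappa\int\chi\zeta\,dx.
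\]
Thus replacing $\chi_{X_k}$ by $\chi_{X_k}-\chi\zeta$ changes the perimeter term by at most $-\kappa\int\chi\zeta$. By minimality, $\int\chi\zeta\,(\sd_{X_{k-1}}/h-f+\kappa)\le0$. So the cap contains a point $y$ with
\[
\sd_{X_{k-1}}(y)\le h(f-\kappa).
\]

If $f\ge\kappa$, then $y$ is reached from $X_{k-1}$ by paths of length at most $h(f-\kappa)+h^2$. Therefore $\gamma_k\le\gamma_{k-1}+h(f-\kappa)\esssup_U\phi(\nabla g)+Ch^2$.

If $f<\kappa$, follow the flow of $z$ from $y$ for a time $\sigma<h(\kappa-f)$. The trajectory stays in $M$ because $z\cdot n\le0$, and in $X_{k-1}$ because $\po(z)\le1$. Along it $g$ increases by at least $\sigma\essinf_U\phi(\nabla g)$: this holds for a.e.\ starting point, hence for all by continuity. So $\gamma_{k-1}\ge\gamma_k-h^2+h(\kappa-f)\essinf_U\phi(\nabla g)$.

In both cases \eqref{previous} yields \eqref{subineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
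For (i), apply Theorem~\ref{th:comp} to $E=\{u-\theta\ge\gamma\}$ and $Z=\{u'-\theta\le\gamma'\}$, for all $\gamma'<\gamma$. This also gives uniqueness.

For the rest we use the method of \cite{BS}. Let $\overline u\ge\underline u$ be the upper and lower half-relaxed limits of $u^h$, which a priori may be infinite. Every point of $\{\overline u-\theta\ge\gamma\}$ belongs to a set $X$ as in Lemma~\ref{lem:cons}, built from $X^j_0=\{u_0-\theta\ge\gamma_j\}$ with $\gamma_j\uparrow\gamma$. For $t\ge0$ this $X$ is contained in $\{\overline u-\theta\ge\gamma\}$. Given a test for the latter set, we choose $X$ through one of its contact points, and the test is then a test for $X$. So $\{\overline u-\theta\ge\gamma\}$ is a subflow.

The proof of Lemma~\ref{lem:speed}, started at a negative time, shows that $X(0)\subset\{u_0-\theta\ge\gamma\}$. Hence $\overline u(\cdot,0)\le u_0$. Iterating Lemma~\ref{lem:speed} gives $\theta+\gamma\le\max u_0+C(1+t)$ on $X(t)$, so that $\overline u\le\max u_0+C(1+t)$. The symmetric statements hold for $\underline u$. Thus both functions are finite, $\overline u$ is a subsolution, $\underline u$ is a supersolution, and both equal $u_0$ at time $0$. By (i) they coincide. Their common value is a continuous solution, and $u^h$ converges to it locally uniformly.
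\end{proof}

We end with the consequence for the steps themselves.

\begin{corollary}\label{cor:sets}
Let $u$ be the solution with datum $u_0$. The sets $\{u-\theta\ge\gamma\}$ and $\{u-\theta\le\gamma\}$ depend only on their initial slices, and not otherwise on $u_0$. For all but countably many $\gamma$, the set $\{u-\theta=\gamma\}$ is negligible in space-time, and the discrete flows $t\mapsto E^{h,\gamma}_{\lfloor t/h\rfloor}$ converge to $\{u-\theta\ge\gamma\}$ in $L^1_{\rm loc}(M\times[0,\infty))$ as $h\to0$.
\end{corollary}

\begin{proof}
Let $u'$ be a solution such that $\{u'-\theta\ge\gamma\}$ and $\{u-\theta\ge\gamma\}$ agree at time $0$. By Theorem~\ref{th:comp}, $\{u-\theta\ge\gamma\}$ misses $\{u'-\theta\le\gamma'\}$ for every $\gamma'<\gamma$. This gives one inclusion, and the other follows by symmetry. Sublevel sets are treated in the same way. The level sets are pairwise disjoint, so all but countably many are negligible. For those, the convergence follows from that of $u^h$.
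\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:notch}}\label{app}

We construct a calibration for $G$. For $\Lambda>0$ and $\mu\in(0,1/2]$, set
\[
z:=v+\Lambda\,(\lambda_2-\mu\lambda_1)^+\,e_2 .
\]
Near $p$ this Lipschitz field takes values in $W_2$. Where $\lambda_2>\mu\lambda_1$, the gradient of $G$ is a.e.\ a positive multiple of $\nabla\lambda_2$. Elsewhere $z=v\in W_1\cap W_2$. So $z\in\pa\phi(\nabla G)$ a.e. Also $\phi(\nabla G)\ge1$.

On the wall near $p$ we have $v\cdot n\ge-C\lambda_1^+$ and $e_2\cdot n\ge c$. By \eqref{localM}, $(\lambda_2-\mu\lambda_1)^+\ge\lambda_1^+/2$ there. Hence $z\cdot n\ge0$ for $\Lambda:=2C/c$, a value which does not depend on $\mu$. Since $\lambda_2(e_2)=0$,
\[
\Div z\le\Lambda\mu\,|\lambda_1(e_2)|\le f/2
\]
if $\mu$ is small. Thus $G$, $z$ and $\kappa=f/2$ form a test for $Z$, and $a'(s)\ge\essinf_U\phi(\nabla G)\,f/2\ge f/2$. \qed

\end{document}
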